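# Sextactic points on curves with self-intersections, and the converse of the six vertex theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorbergsson and Umehara found the optimal lower bounds for the number of sextactic points on simple closed curves in the real projective plane. We extend these bounds to curves obtained from simple ones by deformations without direct self-tangencies. For generic non-contractible curves we prove more: three sextactic points are forced by a sharp inequality for Arnold's invariant $J^+$, even when the curve has only one inflection point. We also strengthen Mukhopadhyaya's six vertex theorem to a characterization of the affine curvature functions of ovals. This disproves and corrects a conjecture of Tabachnikov.

## 1. Introduction

A *curve* is a $C^\infty$ immersion $\gamma:S^1\to P^2$ into the real projective plane, with image not contained in a line. A non-inflection point is *sextactic* if the osculating conic meets the curve there with multiplicity at least six. Let $s=s(\gamma)$ be the number of sextactic points, and let $i=i(\gamma)$ be the number of connected components of the set of inflection points. Both are counted on $S^1$. An *oval* is a simple closed plane curve with nowhere vanishing curvature.

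### Known results

Mukhopadhyaya [Mu] proved that an oval has $s\ge6$. Thorbergsson and Umehara [TU, Theorems 1.1–1.3] proved the following for **simple** curves.

1. If $\gamma$ is non-contractible, then $s\ge3$. This was Bol's problem; a generic case was sketched in [Fa].
2. If $\gamma$ is contractible, then $s\ge2$ and $i+s\ge4$.
3. If $\gamma$ is contractible and not convex, then $s\ge3$. If it also lies in an affine plane, then $i+s\ge6$ [TU, Theorem 5.5].

Their examples show that these constants are optimal. An improvement must therefore weaken the hypothesis or strengthen the form of the conclusion.

A *direct self-tangency* is a pair $t\ne u$ such that $\gamma(t)=\gamma(u)$ and $\gamma'(u)$ is a positive multiple of $\gamma'(t)$. Call a smooth homotopy of immersions *safe* if none of its members has a direct self-tangency. A safe homotopy induces a Legendrian isotopy of the oriented tangent lifts, and it can create arbitrarily many self-intersections.

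Arnold conjectured that the four vertex theorem and Möbius' three inflection theorem survive such deformations. These conjectures were proved by Chekanov–Pushkar' [CP] and Guillermou [Gu], respectively. I know of no corresponding result for sextactic points.

### New results

Arnold's invariant $J^+$ of plane curves vanishes on a circle and is constant under safe homotopy. It increases by $2$ when a direct self-tangency creates two double points [Ar1].

A non-contractible curve $\gamma$ without direct self-tangencies has a connected double cover on $S^2$. Let $\Gamma$ be a stereographic projection of this cover, and put
$$J(\gamma)=\tfrac12\Big(J^+(\Gamma)+\tfrac12\big(\operatorname{rot}(\Gamma)^2-1\big)\Big).$$
This number does not depend on the centre of projection [Ar2]. It is invariant under safe homotopy and vanishes on simple curves.

**Theorem A.** *Let $\gamma$ be a non-contractible curve without direct self-tangencies. Then $s\ge3$ in each of the following cases:*

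*(a) $\gamma$ is safely homotopic to a line;*

*(b) $J(\gamma)\ge0$ and $i\ne2$.*

*The bound on $J$ is sharp: there is a curve with $J=-1$ and $i=s=1$.*

The condition $i\neq2$ is automatic for generic curves, since $i$ is then odd. Part (a) is a short deduction from Guillermou's theorem. Part (b) is independent of it and cannot be obtained by counting inflections, because there are curves with $i=1$ and $J$ arbitrarily large (§4).

**Theorem B.**

*(a) If $\gamma$ is safely homotopic in $P^2$ to a circle, then $s\ge2$ and $i+s\ge4$.*

*(b) If $\gamma$ is safely homotopic to a circle within an affine plane and is not convex, then $s\ge3$ and $i+s\ge6$.*

These theorems contain statements 1–3. Indeed, every simple curve is isotopic to a line or a circle. The only case of statement 3 outside B(b) is that of a curve lying in no affine plane. Then $i\ge4$ by [TU, Theorem 2.2], and $s\ge i$ by Lemma 2 below. I do not know whether B(b) holds for safe homotopies in all of $P^2$.

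The sextactic points of an oval are the critical points of its affine curvature. Tabachnikov [Ta, Problem 1] conjectured that every periodic function with at least six extrema is the affine curvature of a suitably parametrized oval.

**Theorem C.** *Let $k:S^1\to\mathbb R$ be smooth and non-constant. There is a regularly parametrized oval $\gamma$ with affine curvature $k(t)$ at $\gamma(t)$ if and only if $k-c$ changes sign at least six times for some constant $c>0$.*

The "only if" part is strictly stronger than the six vertex theorem. For example, a positive function with successive critical values $6,5,6,1,2,1$ has six extrema but crosses no level more than four times. So Tabachnikov's conjecture fails even for positive functions, and Theorem C is its correct form.

In §§2–5 we assume $s<\infty$, since otherwise there is nothing to prove.

## 2. Osculating conics

Consider an arc without inflections, with lift $x(t)\in\mathbb R^3$. Let $Q_t$ be the quadratic form of its osculating conic, normalized by $\det Q_t=-1$. Put
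$$D_t=\{Q_t<0\}\subset P^2,\qquad R_t=Q_t^{-1},\qquad \ell_t=-Q_tx(t).$$
Thus $D_t$ is the open disc bounded by the conic, and the covector $\ell_t$ defines the tangent line. Since $\ell_t(x'')=Q_t(x',x')>0$, this covector is positive on the nearby points of the arc.

**Lemma 1.** *There is a smooth function $\mu$, vanishing exactly at the sextactic points, such that*
$$Q'=\mu\,\ell\otimes\ell,\qquad R'=-\mu\,x\otimes x.\tag{1}$$
*The corresponding function for the dual arc $t\mapsto\ell_t$ is $-\mu$.*

*Proof.* Write $Q_t(x(u))=c(t)(u-t)^5+O((u-t)^6)$. Then
$$Q_t'(x(u))=-5c(t)(u-t)^4+O((u-t)^5).$$
The forms vanishing to order four along the arc at $t$ are spanned by $Q_t$ and $\ell_t^2$. Hence $Q'=\nu Q+\mu\ell^2$, where $\mu$ vanishes exactly when $c$ does. Since $\det Q$ is constant, $0=\operatorname{tr}(RQ')=3\nu$. This gives (1).

Since $R_u(\ell_u,\ell_u)=0$, we get
$$R_t(\ell_u,\ell_u)=\int_t^u\mu(v)\,\ell_u(x(v))^2\,dv=O((u-t)^5).$$
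So $R_t$ is the osculating conic of the dual arc, and the last claim follows from (1). ∎

Call the arc *shrinking* if $\mu\ge0$, and *growing* if $\mu\le0$, in both cases with finitely many zeros. Reversing the parameter interchanges these notions.

On a shrinking arc, (1) shows that $Q_u-Q_t$ is positive definite for $t<u$. This gives Mukhopadhyaya's nesting property:
$$\overline{D_u}\subset D_t\qquad(t<u).\tag{2}$$
In particular the arc is simple, and the tangent line at $t$ misses $\overline{D_u}$.

The affine curvature of a graph $Y=f(X)$ with $f''>0$ is $-\frac12\big((f'')^{-2/3}\big)''$; see [Bl]. Therefore
$$\text{the osculating conic is an ellipse}\iff\big((f'')^{-2/3}\big)''<0.\tag{3}$$

The next lemma removes the simplicity assumption from the inflection case of [TU, Proposition 5.1].

**Lemma 2.** *Let $(a,b)$ be an interval without inflections whose endpoints are inflection points. Then $\mu>0$ near $a$ and $\mu<0$ near $b$. Consequently every curve satisfies $s\ge i$.*

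*Proof.* Suppose $\mu<0$ on some $(a,c]$. By nesting, the discs $D_t$ for $a<t\le c$, and the point $\gamma(a)$, all lie in $\overline{D_c}$. Choose an affine plane containing $\overline{D_c}$. Just after $a$ the curve is a graph with $f''>0$, and $f''\to0$ at the endpoint. By (3), $(f'')^{-2/3}$ is concave. But a concave function cannot tend to $+\infty$ at a finite endpoint. The argument at $b$ is symmetric. ∎

So $\mu$ changes sign an odd number of times on $(a,b)$. Call $(a,b)$ *unimodal* if it changes sign only once, and denote that point by $t_0$. Letting the earlier parameter in (2) tend to $a$, we see that the tangent line at $a$ misses every open disc $D_t$ with $a<t\le t_0$. Using (2) again, and symmetry, we obtain:
$$\begin{aligned}&\overline{D_t}\text{ misses the tangent line at }a&&(a<t\le t_0),\\ &\overline{D_t}\text{ misses the tangent line at }b&&(t_0\le t<b).\end{aligned}\tag{4}$$

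For a plane curve, let $e=(\cos\theta,\sin\theta)$ be the unit tangent and $\kappa$ the Euclidean curvature. The support function is $h=\langle\gamma,(\sin\theta,-\cos\theta)\rangle$. We have
$$dh=\langle\gamma,e\rangle\,d\theta,\qquad h_{\theta\theta}+h=1/\kappa\quad\text{where }\kappa\ne0.\tag{5}$$

The following lemma adapts the Herglotz–Radon proof of the six vertex theorem [Bl].

**Lemma 3.** *Let $(a,b)$ be unimodal and let $a\le p<q\le b$. Suppose that $\gamma([p,q])$ lies in an affine plane, that $\theta(q)=\theta(p)+2\pi$, and that the tangent lines at $p$ and $q$ coincide. Then*
$$\langle\gamma(q)-\gamma(p),e(p)\rangle>0.$$

*Proof.* By (2) and (4), $p<t_0<q$. Suppose the inequality fails. The arc $\gamma|_{[p,q]}$, followed by the possibly trivial segment from $\gamma(q)$ to $\gamma(p)$, is then a closed $C^1$ curve. Its tangent turns monotonically through $2\pi$, so it is convex.

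Choose an affine function $g$ vanishing at $\gamma(t_0)$ and at the midpoint of the segment, with $g>0$ on $\gamma((p,t_0))$ and $g<0$ on $\gamma((t_0,q))$. Then $\mu\,g(\gamma)\ge0$ on $(p,q)$.

Let $n_t$ be the signed distance from the tangent line at $t$, taken nonnegative on the convex curve. Then $n_p=n_q$. Use the lift $x=(\gamma,1)$, so that affine functions are covectors. For $p<t<q$ we have $n_t=c_t\ell_t$ with $c_t>0$, and (1) gives
$$-R_{t_0}(n_t,g)=c_t\,g(\gamma(t))+\int_t^{t_0}\mu(u)\,n_t(\gamma(u))\,g(\gamma(u))\,du.$$

For $t<t_0$, the first term and the integrand are nonnegative. Keep only the integral over a fixed compact subinterval of $(p,t_0)$, and let $t\downarrow p$. This gives $-R_{t_0}(n_p,g)>0$.

For $t>t_0$, both terms are nonpositive. Letting $t\uparrow q$ gives in the same way $-R_{t_0}(n_q,g)<0$. This contradicts $n_p=n_q$. ∎

**Lemma 4.** *Suppose that $i<\infty$ and that the curvature changes sign across exactly $\nu$ inflection components. Then $\gamma$ is a $C^\infty$ limit of closed curves with exactly $\nu$ inflection points, all nondegenerate, one in each of these components.*

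*Proof.* Let $x$ be the unit speed spherical lift. Its geodesic curvature $\kappa_g$ is periodic or antiperiodic. Choose a smooth $\psi$ with the same periodicity such that $\psi\kappa_g\ge0$ and the only zeros of $\psi$ are simple, one in each of the $\nu$ components. For $\varepsilon>0$, the function $\kappa_g+\varepsilon\psi$ has exactly these zeros, and they are simple.

It remains to close up the curve with this curvature. The derivative of the monodromy of the Frenet frame is
$$\delta\kappa_g\mapsto\int\delta\kappa_g\,x\,dt\in\mathbb R^3\cong\mathfrak{so}(3).$$
It is surjective already on variations supported in a compact interval where $\kappa_g\ne0$, since $x$ spans $\mathbb R^3$ there. By the implicit function theorem, a correction of size $O(\varepsilon)$ on that interval restores the monodromy. For small $\varepsilon$ it creates no zeros. ∎

Sufficiently $C^2$-small perturbations do not change the safe homotopy class. After a further small perturbation, the approximating curves may be assumed generic.

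## 3. Two opposite spirals meet at most five times in one turn

We use the following classical consequence of Rolle's theorem [Po]:

> If the Wronskians $W(u_1,\dots,u_j)$, $1\le j\le n$, are positive on an interval, then $\det(u_j(X_\nu))>0$ for all $X_1<\dots<X_n$ in that interval.

As in Rolle's theorem, the last node may be an endpoint at which the functions are only continuous.

**Lemma 5.** *Let $h,\tilde h$ be smooth functions on a compact interval of length less than $2\pi$, with $h''+h>0$ and $\tilde h''+\tilde h>0$. Suppose that $y=(\cos\theta,\sin\theta,h)$ is shrinking and $\tilde y=(\cos\theta,\sin\theta,\tilde h)$ is growing. Then $h-\tilde h$ has at most five zeros.*

*Proof.* Suppose $\theta_1<\dots<\theta_6$ are zeros, and put $P_\nu=y(\theta_\nu)$. Let $\Delta(P_1,\dots,P_6)$ be the determinant of the values at these vectors of the six quadratic monomials, taken in a fixed order. Rescaling the vectors does not change its sign. A linear change of coordinates multiplies it by the fourth power of a determinant, so it does not change the sign either.

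We show that $\Delta$ is nonzero and has a sign independent of all the data. This is a contradiction: the substitution $\theta\mapsto-\theta$, with the two arcs interchanged, preserves the hypotheses and reverses the order of the six points, which is an odd permutation.

*Step 1: coordinates.* After a linear change, assume $\theta_1=0$ and $h(0)=h'(0)=0$. The tangent line of $y$ at $0$ is then given by the vanishing of the third coordinate. By (2), $h>0$ on $(0,\theta_6]$.

Send this line to infinity, using the chart in which $y$ becomes
$$(X,Y)=(-\sin\theta,\cos\theta)/h.$$
Now $P_1$ is the point at infinity of the $Y$-axis. By (2), the osculating conics of $y$ for $\theta>0$ are ellipses. Put $T=h'\sin\theta-h\cos\theta=\det(P_1,y,y')$. Direct computation gives
$$X'=\frac{T}{h^2},\qquad T(0)=0,\qquad T'=(h''+h)\sin\theta,\qquad X'Y''-X''Y'=\frac{h''+h}{h^3}.$$
The same formulas hold for $\tilde y$, wherever defined. Write $(X_\nu,Y_\nu)$ for the coordinates of $P_\nu$, $\nu\ge2$.

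*Step 2: $X_2<\dots<X_6$.* Since $\tilde y$ is growing, $P_1$ lies on none of its later tangent lines. Hence $\tilde T>0$ on $(0,\theta_6]$. In particular, $\tilde h'\sin\theta>0$ at each zero of $\tilde h$ in this interval.

The function $\tilde h$ is positive at $\theta_2$ and $\theta_6$. If it had zeros between them, the first would exceed $\pi$ and the last would be less than $\pi$, which is absurd. So $\tilde h>0$ on $[\theta_2,\theta_6]$, and $X$ increases along $\tilde y$ there.

*Step 3: the shape of $y$.* The function $T$ increases up to $\pi$ and decreases afterwards. Let $u$ be its zero in $(0,\theta_6]$, or $u=\theta_6$ if there is none. Along $y$, the coordinate $X$ increases from $-\infty$ on $(0,u]$ and decreases after $u$. Step 2 therefore gives $\theta_5<u$.

The part of $y$ over $(0,u]$ is a graph $Y=f(X)$, with $f''>0$ on $(-\infty,X(u))$. If $u<\theta_6$, the remaining part starts upwards from a vertical tangent and moves to the left. It stays above the graph, because $y$ is simple. Thus $Y_\nu=f(X_\nu)$ for $\nu\le5$, and either $Y_6=f(X_6)$, or else $Y_6>f(X_6)$ and $X_6<X(u)$.

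*Step 4: the sign.* Expanding along the row of $P_1$ shows that, up to a fixed sign and a positive factor, $\Delta$ equals
$$\Delta_0=\det\big(1,\ X_\nu,\ X_\nu^2,\ Y_\nu,\ -X_\nu Y_\nu\big)_{\nu=2}^6.$$

Put $v=(f'')^{-1/3}$. By (3), $(v^2)''<0$, so $v''<0$. Since $v$ is positive on a half-line extending to $-\infty$, it follows that $v'<0$. The successive Wronskians of $1,X,X^2,f,-Xf$ are
$$1,\quad1,\quad2,\quad2f'''=-6v^{-4}v',\quad 2\big(3f''f''''-4(f''')^2\big)=-18v^{-7}v''.$$
All are positive. Hence $\Delta_0>0$ when $Y_6=f(X_6)$.

In the remaining case, $\Delta_0$ is an affine function of $Y_6$ with slope
$$\det\big(1,\ X_\nu,\ X_\nu^2,\ (X_\nu-X_6)f(X_\nu)\big)_{\nu=2}^5.$$
This slope is positive, because the concavity of $v$ gives
$$\big((X-X_6)f\big)'''=3v^{-4}\big(v+(X_6-X)v'\big)\ge3v^{-4}\,v(X_6)>0.$$
So $\Delta_0>0$ in both cases. ∎

## 4. Non-contractible curves

**Proposition 6.** *A non-contractible curve without direct self-tangencies and with $i=1$, $s\le2$ has $J\le-1$.*

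*Proof.* The inflection set $I$ is a point or an interval, and $\gamma(I)$ lies in the tangent line $L$ at its points. The map $\gamma|_I$ is injective, since there are no direct self-tangencies. By Lemma 2 the complementary arc is unimodal. By (4), all its closed osculating discs miss $L$.

*Step 1: polar form.* Take $L$ as the line at infinity and a point $O\in D_{t_0}$ as the origin. All the $D_t$ are ellipses containing $O$, so no tangent line of $\gamma$ passes through $O$. After a reflection, the affine part of $\gamma$ has positive curvature and increasing polar angle $\varphi$. Hence
$$\gamma=[\cos\varphi:\sin\varphi:w(\varphi)],\qquad w(\varphi+n\pi)=-w(\varphi),$$
where $n\pi$ is the increase of $\varphi$ over one period. Here $n=2m+1$ is odd because $\gamma$ is non-contractible.

We may assume that $w>0$ and $w''+w>0$ on $(0,A)$, and that $w=0$ on $[A,n\pi]$. Injectivity on $I$ gives $A=n\pi-\delta$ with $0\le\delta<\pi$. Both $w$ and $w'$ vanish at $0$ and at $A$.

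On $(0,A)$ the tangent angle and support function satisfy
$$0<\theta-\varphi<\pi,\qquad \cot(\theta-\varphi)=-\frac{w'}{w},\qquad h=\frac{\sin(\theta-\varphi)}{w}=(w^2+w'^2)^{-1/2}.\tag{6}$$
For small $\varphi>0$ we have $(w'\sin\varphi-w\cos\varphi)'>0$, and so $w'/w>\cot\varphi$. Thus $w'/w\to+\infty$ at $0$, and likewise $w'/w\to-\infty$ at $A$.

It follows that $\theta$ runs through $(\pi,A)$, an interval of length $2\pi m-\delta$. In particular $m\ge1$. Also $h\to+\infty$ at both ends.

*Step 2: computing $J$.* For $1\le j\le m$, let $d_j$ be the number of solutions of
$$\rho_j(\varphi):=\frac{w(\varphi)}{w(\varphi+2\pi j)}=1,\qquad 0<\varphi<A-2\pi j.$$
These account for all self-intersections. They are transversal, since a tangency would be direct. Put $d=\sum d_j$.

Project the spherical double cover stereographically from a lift of $O$. The resulting curve $\Gamma$ winds monotonically $n$ times around a point, so $|\operatorname{rot}\Gamma|=n$. After a small perturbation separating multiple points, it has $2d$ double points.

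Viro's formula [Vi] states that
$$J^+=1+\#\{\text{double points}\}-\sum_U\operatorname{ind}(U)^2\chi(U).$$
Here $U$ runs over the complementary regions of the oriented smoothing, and $\operatorname{ind}$ is the winding number. The smoothing of $\Gamma$ consists of $n$ concentric, equally oriented circles. Hence $J^+(\Gamma)=1+2d-n^2$, and
$$J(\gamma)=d-m(m+1).\tag{7}$$

*Step 3: passing to tangent lines.* The function $\rho_j$ tends to $0$ at its left end and to $\infty$ at its right end. Between consecutive solutions of $\rho_j=1$, choose a critical point. The signs of $\rho_j-1$ at these $d_j-1$ points are $+,-,\dots,+,-$.

By (6), at such a point
$$\theta(\varphi+2\pi j)=\theta(\varphi)+2\pi j,\qquad \frac{h(\theta+2\pi j)}{h(\theta)}=\rho_j(\varphi),$$
where $h$ is now regarded as a function of $\theta$. For $j=m$ the first equality is impossible, so $d_m=1$.

For $j<m$, consider
$$G_j(\theta)=h(\theta+2\pi j)-h(\theta),\qquad \pi<\theta<A-2\pi j.$$
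It tends to $-\infty$ at the left end and to $+\infty$ at the right end. Therefore $G_j$ has at least $d_j$ sign changes.

*Step 4: counting sign changes.* We claim that
$$d_j\le4N+1,\qquad N=\min(j,m-j),\quad 1\le j<m.\tag{8}$$

Let $\theta_0=\theta(t_0)$. Nesting of the ellipses gives $h(\theta+2\pi)<h(\theta)$ if $\theta+2\pi\le\theta_0$, and $h(\theta+2\pi)>h(\theta)$ if $\theta\ge\theta_0$. Put
$$\alpha=\max(\pi,\theta_0-2\pi j),\qquad \beta=\min(\theta_0,A-2\pi j).$$
Then $0<\beta-\alpha\le2\pi N$, and $G_j$ has the following properties.

- It is negative before and near $\alpha$, and positive near and after $\beta$.
- We have $G_j(\theta+2\pi)>G_j(\theta)$ whenever both arguments lie in $(\alpha,\beta)$.
- It has at most five zeros in any open or half-open subinterval of $(\alpha,\beta)$ of length at most $2\pi$.

The last property is Lemma 5. Indeed, the dual curve is $(\cos\theta,\sin\theta,h(\theta))$ up to a linear map, and by Lemma 1 it is growing before $\theta_0$ and shrinking after $\theta_0$.

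Cut $(\alpha,\beta)$ at $\alpha+2\pi,\alpha+4\pi,\dots$ into at most $N$ intervals. The values of $G_j$ at the cut points strictly increase. An interval with the same nonzero sign near both ends contains an even number of sign changes, hence at most four.

If no cut point is a zero, all intervals but one are of this kind, and the exceptional one contains at most five zeros. If a cut point is a zero, it and its two adjacent intervals contain at most nine zeros in total, and all other intervals are of the first kind. In either case (8) follows.

Finally, suppose $m\ge2$. By Lemma 3 and (5), $G_1'>0$ at every zero of $G_1$. So $d_1\le1$, which improves (8) by four. Thus
$$d\le1+\sum_{j=1}^{m-1}\big(4\min(j,m-j)+1\big)-4\le m^2+m-4,$$
and (7) gives $J\le-4$. If $m=1$, then $d=1$ and $J=-1$. ∎

**Proof of Theorem A.** Suppose $s\le2$. Then $i\le2$ by Lemma 2. Since $\gamma$ is non-contractible, $\det(x,x',x'')$ is antiperiodic. So the curvature changes sign across an odd number of inflection components, hence across exactly one.

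In case (b) we get $i=1$, contradicting Proposition 6.

In case (a), Lemma 4 gives a generic curve with one inflection point that is safely homotopic to a line. Guillermou's theorem [Gu] says that a generic front in $S^2$ of a Legendrian knot Legendrian isotopic to a fibre of $PT^*S^2$ has at least three cusps. Take $S^2$ to be the space of oriented lines in $P^2$. Then $PT^*S^2$ is the space of oriented tangent elements of $P^2$, a line lifts to a fibre, and inflections correspond to cusps. This is a contradiction.

For sharpness, take the nodal cubic $y^2z=x^2(x+z)$. By Bézout's theorem, neither branch at the node is inflectional or sextactic. The smooth real points form the group $\mathbb R^*$. In this group inflection points satisfy $u^3=1$, and sextactic points satisfy $u^6=1\ne u^3$. With Lemma 2 this gives $i=s=1$. In the proof above, $n\le3$ by Bézout's theorem. So $m=1$ and $J=-1$. ∎

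*Curves with $i=1$ and large $J$.* Modify a short inflection-free arc of this cubic so that it contains a circular arc, keeping its curvature nonzero. Insert one extra full turn around the circle. Part of the circle is now traversed twice in the same direction. A $C^2$-small oscillating perturbation makes the two copies cross arbitrarily often and creates no inflections. Each additional pair of crossings raises $J$ by $2$.

## 5. Contractible curves

**Proof of Theorem B(a).** Since $s\ge i$, it suffices to prove $i+s\ge4$. Suppose $i+s\le3$. Then $i\le1$. We first show that $\gamma$ lies in an affine plane.

If $i=0$, the function $\mu$ must change sign, by (2). So it changes sign exactly twice. By (2) again, $\gamma$ lies in the closed osculating disc at the point where $\mu$ passes from negative to positive.

If $i=1$, then as in Proposition 6 the inflection set $I$ embeds in a line $L$, and the rest of the curve misses $L$. Let $x$ be a closed spherical lift. A suitable linear form $\lambda$ defining $L$ is positive on $x$ off $I$. The great circle arc $x(I)$ has length less than $\pi$, so some linear form $\lambda'$ is positive on it. For small $\varepsilon>0$, the form $\lambda+\varepsilon\lambda'$ is positive on all of $x$.

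In both cases $\gamma$ is a plane curve whose curvature does not change sign. Let $m$ be its rotation number.

The two spherical lifts $x$ and $-x$ define two oriented knots in the unit tangent bundle $UTS^2\cong\mathbb RP^3$. They remain disjoint during a safe homotopy, so their rational linking number is constant. For a circle, this number $\lambda_0$ is, up to sign, the linking number of two fibres. Hence $|\lambda_0|=\frac12$.

Our lifts lie in opposite open hemispheres. Over its own hemisphere, each knot is homologous to $m$ times the corresponding knot of a circle. Their linking number is therefore $m^2\lambda_0$. So $m=\pm1$, and $\gamma$ is convex.

If $i=0$, this contradicts the six vertex theorem. If $i=1$, it contradicts Lemma 3 with $p=a$ and $q=b$. ∎

For part (b) we use normal rulings. A generic Legendrian link in $J^1(S^1)$ has a front in the $(\theta,h)$-cylinder, with cusps and crossings at distinct values of $\theta$. A *2-graded normal ruling* divides the strands over every other value of $\theta$ into oppositely oriented pairs, continuously in $\theta$, subject to these rules.

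- The two strands meeting at a cusp are paired near it.
- The two strands meeting at a crossing are not paired with each other.
- At a crossing, either the pairing follows the smooth strands, or the two crossing strands exchange partners. The latter is called a *switch*.
- Near a switch, the vertical intervals joining the two crossing strands to their partners are disjoint or nested.

The pairing of all other strands continues unchanged past a cusp or crossing.

**Theorem** (Chekanov–Pushkar' [CP]; see [Ru, §3] for this formulation). *The number of 2-graded normal rulings with a given value of $\#\{\text{switches}\}-\#\{\text{right cusps}\}$ is invariant under Legendrian isotopy.*

**Lemma 7.** *Let $\gamma$ be a generic plane curve with exactly two inflection points, safely homotopic in the plane to a counterclockwise circle. Then its arc of positive curvature contains parameters $p<q$ such that*
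$$\theta(q)=\theta(p)+2\pi,\qquad\gamma(p)-\gamma(q)=\lambda e(p)\quad\text{with }\lambda\ge0.\tag{9}$$

*Proof.* By (5), the curve $(\theta,\langle\gamma,e\rangle,h)$ is Legendrian in $J^1(S^1)$, and a safe homotopy induces a Legendrian isotopy. Add a second component $K$ with front $h=C$, oriented leftwards, where $C$ exceeds all values of $h$ during the homotopy.

For a circle, this link has exactly one ruling, with no switches and no cusps. The front of $\gamma$ has one left cusp and one right cusp. So its union with $K$ has a ruling with exactly one switch.

Let $-\omega<0$ be the total turning of the arc of negative curvature. The front of $\gamma$ consists of two branches issuing from the left cusp, at $\theta=\theta_-$:

- a rightward branch $h_+(\theta)$, for $\theta_-\le\theta\le\theta_-+\omega+2\pi$;
- a leftward branch $h_-(\theta)$, for $\theta_-\le\theta\le\theta_-+\omega$.

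They have the same value and slope at $\theta_-$. By (5), $h_+>h_-$ just after $\theta_-$.

The partner of $K$ is a continuous section over the whole circle, made of rightward strands and avoiding the cusps. To close up it must use the unique switch. So it is the part of $h_+$ over an interval $[\theta_*,\theta_*+2\pi]$, where $\theta_-<\theta_*<\theta_-+\omega$, and the switch is the crossing
$$h_+(\theta_*)=h_+(\theta_*+2\pi).$$

The branches $h_+$ and $h_-$ are paired at the left cusp, and neither passes through a switch over $(\theta_-,\theta_*)$. They therefore remain paired and do not cross, so $h_-$ stays below $h_+$.

Just to the left of the switch, the two vertical intervals are thus
$$[h_-(\theta),h_+(\theta)]\quad\text{and}\quad[h_+(\theta+2\pi),C].$$
They cannot be nested, so they are disjoint. Hence $h_+(\theta+2\pi)-h_+(\theta)$ is positive just before $\theta_*$ and vanishes at $\theta_*$. Its derivative there is nonpositive, which by (5) gives (9). ∎

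**Proof of Theorem B(b).** Orient $\gamma$ to have rotation number $1$. Since it is not convex, its curvature changes sign, so $i\ge2$. If $i\ge3$, Lemma 2 finishes the proof.

Let $i=2$. We must show $s\ge4$. If $s\le3$, both arcs between the inflection components are unimodal, by Lemma 2. Let $(a,b)$ be the one with positive curvature.

Apply Lemma 7 to generic approximations given by Lemma 4, and pass to a limit. We obtain $p<q$ satisfying (9), in the interval formed by $(a,b)$ and its two adjacent inflection components.

These components are straight segments or points. If $p<a$, replace $p$ by $a$; if $q>b$, replace $q$ by $b$. This preserves the tangent lines and angles and can only increase $\lambda$. Now (9) contradicts Lemma 3. ∎

## 6. The affine curvature of an oval

Let $\sigma$ denote affine arclength, so that $\det(\gamma_\sigma,\gamma_{\sigma\sigma})=1$ and $\gamma_{\sigma\sigma\sigma}=-k\gamma_\sigma$. For any linear coordinate $X$ on an oval,
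$$\oint k\,dX=-\oint X_{\sigma\sigma\sigma}\,d\sigma=0,\qquad \oint k\,d(X^2)=-2\oint XX_{\sigma\sigma\sigma}\,d\sigma=0.$$
Polarizing gives the classical identities
$$\oint k\,dP(\gamma)=0\quad\text{for all polynomials }P\text{ of degree at most }2.\tag{10}$$

### Proof of Theorem C: necessity

The use of curve flows and Sturm's theorem to count special points follows Angenent [An2]. Here we compare the affine curvature with a moving level. We use three known facts.

1. The flow $\gamma_\tau=\gamma_{\sigma\sigma}$ takes any oval through ovals to a point in finite time. After rescaling to constant area, the ovals converge smoothly to an ellipse [A].
2. Along the flow, $k_\tau=\frac13k_{\sigma\sigma}+\frac43k^2$ [ST].
3. Let $u$ solve a linear homogeneous parabolic equation of second order with smooth coefficients on the circle, with $u(\cdot,0)\not\equiv0$. Then $u(\cdot,\tau)$ has finitely many zeros for $\tau>0$, and its number of sign changes does not increase with $\tau$ [An1].

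Choose a time $\tau_1>0$ close to the final time. After an affine map, which multiplies $k$ by a positive constant, the oval at time $\tau_1$ has a parametrization $(X(t),Y(t))$ as $C^5$-close as we wish to $(\cos t,\sin t)$. In particular $k>0$ on it.

The five functions
$$1,\quad X',\quad Y',\quad (X^2-Y^2)',\quad (XY)'$$
are $C^4$-close to a basis of the trigonometric polynomials of degree at most two. By compactness and Rolle's theorem, every nontrivial combination has at most four zeros, counted with multiplicity. Likewise, a nontrivial combination of the first three has at most two. So, given any zero, two or four points, some combination changes sign exactly at these points and has no other zeros.

Let $c_1>0$ be the mean of $k(\cdot,\tau_1)$ with respect to $dt$, and put
$$c(\tau)=\big(c_1^{-1}+\tfrac43(\tau_1-\tau)\big)^{-1}>0,\qquad0\le\tau\le\tau_1.$$
Then $c'=\frac43c^2$, so $u=k-c(\tau)$ satisfies
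$$u_\tau=\tfrac13u_{\sigma\sigma}+\tfrac43(k+c)u.$$
The initial curvature is non-constant, so $u(\cdot,\tau_1)$ has finitely many zeros.

By (10) and the choice of $c_1$, the function $u(\cdot,\tau_1)$ is orthogonal to all five functions. If it had at most four sign changes, it could not be orthogonal to a combination with the same sign changes. So it has at least six. By fact 3, so does $k(\cdot,0)-c(0)$. ∎

### Proof of Theorem C: sufficiency

We follow Gluck's scheme, as presented in [Ta]: solve the closing problem nondegenerately for a step function, then apply a degree argument. By a homothety we may assume $c=1$.

The affine frame
$$F=\begin{pmatrix}\gamma_\sigma&\gamma_{\sigma\sigma}&\gamma\\0&0&1\end{pmatrix}$$
lies in the five-dimensional group of area-preserving affine maps. With matrix units $E_{ab}$, it satisfies
$$F_\sigma=FK(k),\qquad K(k)=E_{21}-kE_{12}+E_{13}.$$
The unit circle shows that $\exp(2\pi K(1))=\mathrm{Id}$.

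*Step functions.* Put $k_j=1+(-1)^j\varepsilon$ for $1\le j\le6$. Take breakpoints $\sigma_0=0$, $\sigma_j$ near $j\pi/3$ for $1\le j\le4$, $\sigma_5=5\pi/3$, and $\sigma_6=2\pi+\varepsilon\lambda$. With parameters $z=(\lambda,\sigma_1,\dots,\sigma_4)$, the monodromy is
$$M_\varepsilon(z)=\prod_{j=1}^6\exp\big((\sigma_j-\sigma_{j-1})K(k_j)\big).$$
Since $M_0\equiv\mathrm{Id}$, the map $\Phi_\varepsilon=\varepsilon^{-1}\log M_\varepsilon$ extends smoothly to $\varepsilon=0$. If $\eta=(-1)^j$ on $(\sigma_{j-1},\sigma_j)$, then
$$\Phi_0(z)=\lambda K(1)-\int_0^{2\pi}\eta(\sigma)\,e^{\sigma K(1)}E_{12}e^{-\sigma K(1)}\,d\sigma.$$

Conjugate by the initial frame of the unit circle $U(\sigma)=(\cos\sigma,\sin\sigma)$. Then $K(1)$ becomes the infinitesimal rotation, and $-e^{\sigma K(1)}E_{12}e^{-\sigma K(1)}$ becomes the vector field $\xi\mapsto(\langle\xi,U\rangle-1)U'$. Split this field into its rotational, translational and symmetric traceless parts. In suitable linear coordinates we obtain
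$$\Phi_0=\Big(\lambda+\tfrac12\!\int\!\eta,\ \int\!\eta\cos\sigma,\ \int\!\eta\sin\sigma,\ \int\!\eta\cos2\sigma,\ \int\!\eta\sin2\sigma\Big).$$
This vanishes at $z_0=(0,\pi/3,2\pi/3,\pi,4\pi/3)$.

Suppose the Jacobian at $z_0$ were singular. Then a nonzero trigonometric polynomial of degree at most two, with mean zero, would vanish at $j\pi/3$ for $j=1,\dots,4$. It would have no other zeros, so its values at $5\pi/3$ and $2\pi$ would be nonzero and of the same sign. But the sum of its values at the six points $j\pi/3$ is six times its mean, which is zero. So the Jacobian is invertible.

By the implicit function theorem, for each small $\varepsilon>0$ there is a small closed ball $B$ near $z_0$ which $M_\varepsilon$ maps diffeomorphically onto a neighbourhood of $\mathrm{Id}$.

*Smoothing.* Since $k-1$ changes sign at least six times, for small $\varepsilon$ there are cyclically ordered points $t_1,\dots,t_6$ with $k(t_j)=k_j$. Let $\beta_\delta\ge0$ be a smooth function of integral one supported in $(-\delta,\delta)$. For $z\in B$, define a positive function on $S^1$ by
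$$\rho(t)=\delta+\sum_{j=1}^6(\sigma_j-\sigma_{j-1})\,\beta_\delta(t-t_j).$$
Solve $F'=\rho\,F\,K(k(t))$, starting from the identity at a point between $t_6$ and $t_1$.

As $\delta\to0$, the monodromy converges to $M_\varepsilon(z)$ uniformly on $B$. By Brouwer degree, for small $\delta$ it equals $\mathrm{Id}$ for some $z\in B$. The corresponding curve is smooth and closed, has positive Euclidean curvature, and has affine curvature $k(t)$ at parameter $t$.

As $\delta\to0$, its affine length is $2\pi+O(\varepsilon)+o(1)$, and $\int|k-1|\,d\sigma=O(\varepsilon)+o(1)$. As a function of $\sigma$, its frame is therefore uniformly close to that of a unit circle traversed once. So its rotation number is one, and it is an oval. ∎
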